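# Oblique parameters at next-to-leading order with any number of spin-1 resonances and arbitrary parity violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dispersive one-loop determination of $S$ and $T$ in strongly-coupled electroweak scenarios is known for two spin-1 triplets, with parity-odd couplings neglected or treated as small. We remove both restrictions. For $N$ resonances obeying $N$ Weinberg sum rules we find $1-\kappa_W^2=48\pi v^2\sum_n\Gamma_n/M_n^3$, and the one-loop correction to $S$ is a sum of non-negative terms fixed by the masses and widths. All masses and positive widths obeying this relation solve the short-distance constraints, so the resulting range of $S$ is optimal. We also give the formula for fewer sum rules, bounds on $T$ and new relations among low-energy constants. With conserved parity, the data require $(\sum_nM_n^{-2})^{-1/2}>7.6$ TeV and $\kappa_W>0.991$ for every $N$. For $N=2$ the same mass bound holds for arbitrary parity violation if $M_2\le10M_1$, and it is optimal.

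## 1. Introduction

No particle beyond the Standard Model (SM) has appeared at the LHC. If a strongly-coupled sector breaks the electroweak symmetry, its resonances must for now be studied through their low-energy effects: the oblique parameters $S$ and $T$ [1], the $hWW$ coupling $\kappa_W$, and the low-energy constants (LECs) of the electroweak effective theory.

Rosell, Krause, Pich and Sanz-Cillero [2] reviewed the next-to-leading-order (NLO) calculation of Ref. [3], which uses one vector and one axial triplet with parity-even ($P$-even) couplings. With two Weinberg sum rules (WSRs) [4], it gives $\kappa_W=M_V^2/M_A^2$, $M_V>4$ TeV and $\kappa_W>0.94$. The most complete later analysis we know of [5] adds fermionic cuts, newer data and $P$-odd couplings, the last through an expansion around the $P$-even limit. It concludes that both resonances lie above 10 TeV. For the LECs $\mathcal F_3$ and $\mathcal F_9$, Ref. [6] obtains only inequalities, under sign assumptions, once $P$-odd couplings are present.

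With many resonances, $S$ is known at tree level [7, 8]. One-loop effects of the lightest resonances in Higgsless and composite-Higgs models were studied in Refs. [9, 10].

Here we solve the NLO problem for any number of resonances, exactly in the $P$-odd couplings. The main step is to divide the one-loop correlator by the tree-level one. The resonance poles then become simple, and their residues are the widths. The main results are Eqs. (12) and (13). Their case $N=2$ is the two-WSR scenario of Refs. [2, 3, 5].

## 2. The Lagrangians

### 2.1 Low energies: the effective theory

We use the operator basis of Ref. [6]. The leading Lagrangian contains $\frac{v^2}{4}(1+2\kappa h/v)\langle u_\mu u^\mu\rangle$, where $\kappa\equiv\kappa_W>0$ and $u_\mu$ contains the Goldstones $\varphi$. The bosonic $\mathcal O(p^4)$ operators have coefficients $\mathcal F_i$.

### 2.2 High energies: $N$ spin-1 triplets

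We add $N\ge2$ triplets in the antisymmetric formalism, with masses $M_1<\dots<M_N$:

$$
\mathcal L=\sum_n\Big\langle R_{n\,\mu\nu}\Big(\frac{F_n^+f_+^{\mu\nu}+F_n^-f_-^{\mu\nu}+iG_n[u^\mu,u^\nu]}{2\sqrt2}+\sqrt2\,\lambda_n\,\partial^\mu h\,u^\nu\Big)\Big\rangle .\tag{1}
$$

Parity is conserved if each resonance has either $F_n^-=\lambda_n=0$ or $F_n^+=G_n=0$. We define

$$
x_n=M_n^2,\quad \ell_n=\frac{F_n^++F_n^-}{v},\quad r_n=\frac{F_n^+-F_n^-}{v},\quad g_n=\frac{G_n}{v},\quad w_n=\ell_nr_n .
$$

The width $\Gamma_n$ into $\varphi\varphi$ and $h\varphi$ satisfies

$$
\gamma_n\equiv g_n^2+\lambda_n^2=48\pi v^2\,\frac{\Gamma_n}{M_n^3}.\tag{2}
$$

Our approximations are those of Ref. [3]. We work at one loop and at lowest order in the gauge couplings. We keep the diagrams with a $\varphi\varphi$ or $h\varphi$ cut for $S$, and those with a $B\varphi$ or $Bh$ cut for $T$. Terms suppressed by $m_h^2$ over a heavy scale are dropped. All statements below refer to this framework.

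### 2.3 Short distances: form factors and sum rules

The $\varphi\varphi$ and $h\varphi$ form factors are given in Eqs. (39) and (42) of Ref. [5], and each resonance contributes additively. For the left and right currents they read

$$
\begin{aligned}
F_L&=1+\sum_n\frac{\ell_ng_n\,s}{x_n-s},& H_L&=\kappa+\sum_n\frac{\ell_n\lambda_n\,s}{x_n-s},\\
F_R&=1+\sum_n\frac{r_ng_n\,s}{x_n-s},& H_R&=\kappa-\sum_n\frac{r_n\lambda_n\,s}{x_n-s}.
\end{aligned}\tag{3}
$$

We require them to vanish at infinity. In vector notation,

$$
\ell\cdot g=r\cdot g=1,\qquad \ell\cdot\lambda=-r\cdot\lambda=\kappa .\tag{4}
$$

At tree level the correlator $\Pi=\Pi_{VV}-\Pi_{AA}$ equals $v^2\Phi(s)/s$, with $\Phi=1+\sum_nw_ns/(x_n-s)$. We take all $w_n\neq0$. Suppose that exactly $K\ge1$ WSRs hold, so that $\Phi$ falls as $s^{-K}$. Then $K\le N$ and

$$
\Phi(s)=\frac{1}{\Delta(s)}\prod_{j=1}^{N-K}\Big(1-\frac{s}{\zeta_j}\Big),\qquad \Delta(s)=\prod_{n=1}^N\Big(1-\frac{s}{x_n}\Big).\tag{5}
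$$

The zeros $\zeta_j$, if any, are taken to be simple, with $|\zeta_j|\gg m_h^2$.

The two scenarios of Ref. [2] are $(N,K)=(2,2)$ and $(2,1)$. Linear moose models have $K=N$ [8]. For $N\ge3$ this is a stronger condition than asymptotic freedom, which guarantees only two WSRs.

For $m_h=0$, the one-loop spectral function is [5]

$$
\frac1\pi\,\mathrm{Im}\,\Pi(s)=\frac{\rho(s)}{48\pi^2},\qquad \rho=F_LF_R-H_LH_R .\tag{6}
$$

A finite Higgs mass multiplies $H_LH_R$ by $(1-m_h^2/s)^3\,\theta(s-m_h^2)$. As in Refs. [3, 5], we impose the WSRs at NLO too: $s^K\Pi(s)\to0$ at infinity.

## 3. The oblique parameters at NLO

### 3.1 The $S$ parameter

Define $L(y)=\log(y/m_h^2)-\frac{11}{6}$ and $\eta_j=\rho(\zeta_j)/[\zeta_j\Phi'(\zeta_j)]$.

**Result 1.** *For any $N$ and $K$, and for arbitrary $P$-odd couplings,*

$$
1-\kappa^2=\sum_n\gamma_n-\sum_j\eta_j ,\tag{7}
$$

$$
S=4\pi v^2\Big[\sum_n\frac1{x_n}-\sum_j\frac1{\zeta_j}\Big]+\frac1{12\pi}\Big[\sum_n\gamma_nL(x_n)-\sum_j\eta_jL(|\zeta_j|)\Big].\tag{8}
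$$

*The masses are on-shell, and the zeros are renormalized as specified below.*

**Proof.** First set $m_h=0$. By Eq. (6),

$$
\Pi(s)=\frac{v^2\Phi(s)}{s}+\frac{Q(s)-\rho(s)\log(-s/\mu^2)}{48\pi^2}.\tag{9}
$$

The real rational function $Q$ includes the counterterms and the one-loop shifts of the tree-level parameters. It has at most double poles at the $x_n$ and no other poles, since $v$ is the physical Goldstone decay constant.

The logarithmic and rational terms cannot cancel at infinity. The NLO sum rules are therefore equivalent to $\rho,Q=\mathcal O(s^{-K-1})$. It follows that $\rho/\Phi$ and $Q/\Phi$ vanish at infinity and have at most simple poles, located at the $x_n$ and $\zeta_j$.

By Eq. (3), the double pole of $\rho$ at $x_n$ is $w_n\gamma_nx_n^2/(x_n-s)^2$. The pole of $\Phi$ there is $w_nx_n/(x_n-s)$. The factor $w_n$, which can have either sign, cancels in the ratio:

$$
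\frac{\rho(s)}{\Phi(s)}=\sum_n\frac{\gamma_nx_n}{x_n-s}-\sum_j\frac{\eta_j\zeta_j}{\zeta_j-s}.\tag{10}
$$

Since $\rho(0)=1-\kappa^2$ and $\Phi(0)=1$, setting $s=0$ gives Eq. (7).

Shifting a pole or zero $y$ of $\Phi$ by $\delta y$ gives $\delta\Phi/\Phi=\mp s\,\delta y/[y(y-s)]$. Each residue of $Q/\Phi$ thus amounts to a renormalization of one $x_n$ or one $\zeta_j$. We fix the residue at $y$ to be that of $\rho/\Phi$ times $\log(|y|/\mu^2)$. At $y=x_n$ this cancels the real part of the double pole, which is the on-shell condition. At $y=\zeta_j$ it defines the renormalized zero. No freedom remains, and

$$
\Pi=\Phi\left\{\frac{v^2}{s}-\frac1{48\pi^2}\Big[\sum_n\frac{\gamma_nx_n}{x_n-s}\log\frac{-s}{x_n}-\sum_j\frac{\eta_j\zeta_j}{\zeta_j-s}\log\frac{-s}{|\zeta_j|}\Big]\right\}.\tag{11}
$$

Now restore $m_h$ and let $D=\Pi-\Pi_{\rm SM}$, so that $S=4\pi D(0)$. Far below the heavy scales the $\varphi\varphi$ cut cancels in $D$, leaving

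$$
D(s)-D(0)=\frac{1-\kappa^2}{48\pi^2}\,s\int_{m_h^2}^\infty\frac{(1-m_h^2/t)^3}{t(t-s)}\,dt .
$$

For $-s\gg m_h^2$ the right-hand side tends to $-(1-\kappa^2)L(-s)/(48\pi^2)$, while $\Pi_{\rm SM}$ reduces to $v^2/s$. In the same window, Eq. (11) gives

$$
D(s)=v^2\Phi'(0)-\frac1{48\pi^2}\Big[\sum_n\gamma_n\log\frac{-s}{x_n}-\sum_j\eta_j\log\frac{-s}{|\zeta_j|}\Big].
$$

When the two expressions are equated, $\log(-s)$ cancels by Eq. (7), and Eq. (8) follows. ∎

For $K=N$ there are no zeros, and only observable quantities remain:

$$
\boxed{\;1-\kappa_W^2=48\pi v^2\sum_n\frac{\Gamma_n}{M_n^3}\;}\tag{12}
$$

$$
\boxed{\;S=4\pi v^2\sum_n\frac1{M_n^2}\left[1+\frac{\Gamma_n}{\pi M_n}\Big(\log\frac{M_n^2}{m_h^2}-\frac{11}6\Big)\right]\;}\tag{13}
$$

Eq. (4) excludes $g=0$, so $\kappa<1$. Writing $M_*^{-2}=\sum_nM_n^{-2}$, we obtain

$$
\frac{1-\kappa^2}{12\pi}L(M_1^2)\;\le\;S-\frac{4\pi v^2}{M_*^2}\;\le\;\frac{1-\kappa^2}{12\pi}L(M_N^2).\tag{14}
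$$

Hence no choice of couplings lets the loop cancel the tree-level term.

As a check, take $N=2$ with conserved parity and put $z=M_V^2/M_A^2$. The tree-level constraints give $\gamma_V=1-z$ and $\gamma_A=\kappa^2(1-z)/z$. Eq. (12) becomes $\kappa=z$, and the loop term of Eq. (13) becomes

$$
\frac1{12\pi}\Big[(1-\kappa^2)L(M_V^2)+\kappa(1-\kappa)\log\frac{M_A^2}{M_V^2}\Big].
$$

Both agree with Ref. [3].

Eq. (12) differs from the sum rule for $1-\kappa^2$ of Ref. [11]. That one comes from forward Goldstone scattering and involves all isospin channels.

The proof uses only three properties of $\rho$: it is rational with at most double poles at the $x_n$, those double poles are fixed by the widths, and $\rho(0)=1-\kappa^2$. Eqs. (12) and (13) therefore survive the addition of any massless channel that preserves these properties, if its partial width is included in $\Gamma_n$.

### 3.2 The allowed masses and widths

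**Result 2.** *Choose any real $\Phi$ of the form (5), any $0<\kappa<1$, and any $\gamma_n>0$ with $\sum_n\gamma_n=1-\kappa^2$. There are real couplings in Eq. (1) that reproduce these data and satisfy all the constraints of Section 2.3.*

**Proof.** Put $\Omega=\sum_n\gamma_nx_n/(x_n-s)$ and consider the complex polynomial

$$
U=\Delta^2\,\Phi\,\Omega+2i\kappa\,\Delta .
$$

Its degree is $\max(N,2N-K-1)\le2N-2$, and $U(0)=(1+i\kappa)^2$. By distributing its roots we can write $U=U_LU_R$, where each factor has degree at most $N-1$ and equals $1+i\kappa$ at the origin. Then

$$
\frac{U_{L,R}}{\Delta}=\sum_n\frac{c_n^{L,R}\,x_n}{x_n-s},\qquad \sum_nc_n^{L,R}=1+i\kappa .
$$

The double poles of $U/\Delta^2$ give $c_n^Lc_n^R=w_n\gamma_n$, which is real and non-zero. Define

$$
g_n+i\lambda_n=\sqrt{\gamma_n}\,\frac{c_n^L}{|c_n^L|},\qquad \ell_n=\frac{|c_n^L|}{\sqrt{\gamma_n}},\qquad r_n=\frac{w_n}{\ell_n}.
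$$

These couplings have the required $w_n$ and $\gamma_n$. They obey $\ell_n(g_n+i\lambda_n)=c_n^L$ and $r_n(g_n-i\lambda_n)=c_n^R$, and summing over $n$ gives Eq. (4). Hence $F_{L,R}+iH_{L,R}=U_{L,R}/\Delta$. For real $s$ we find $\rho=\mathrm{Re}\,U/\Delta^2=\Phi\,\Omega=\mathcal O(s^{-K-1})$, so the NLO sum rules hold. ∎

For $K=N$, every value strictly between the bounds (14) is therefore attained, and the bounds are optimal. In particular, $\kappa\simeq1$ does not force a small mass splitting once parity is violated.

For $K<N$, the zeros can be chosen to make $S$ vanish whatever the masses, as Ref. [7] found at tree level. A mass bound from $S$ then needs a further assumption, such as the ordering $M_A>M_V$ of Refs. [3, 5].

### 3.3 The $T$ parameter

In the Landau gauge $\alpha T=Z^{(+)}/Z^{(0)}-1$, where $Z^{(+)}$ and $Z^{(0)}$ are the Goldstone wave-function factors [12]. Consider a transverse $B$ of momentum $k$ and a scalar of momentum $p$. Up to phases, the $B\varphi^+\varphi^-$ and $Bh\varphi^0$ vertices are $g'F_R(k^2)\,\epsilon\cdot p$ and $g'H_R(k^2)\,\epsilon\cdot p$. This holds off shell too, because resonance exchange generates operators of the form $B^{\mu\nu}\partial_\mu\phi_1\partial_\nu\phi_2$, whose vertex is proportional to $k^2\,\epsilon\cdot p$.

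The Euclidean angular average of the transverse projector is $3/4$. A loop with form factor $F$ and internal scalar mass $m$ thus gives

$$
\delta Z=-\frac{3g'^2}{64\pi^2}\int dt\,\frac{F(-t)^2}{t+m^2}.
$$

Subtracting the SM, we get $T=-3J/(16\pi\cos^2\theta_W)$, where

$$
J=\int_0^\infty\! dt\left[\frac{F_R(-t)^2-1}{t}-\frac{H_R(-t)^2-1}{t+m_h^2}\right]\simeq\int_{m_h^2}^\infty\frac{dt}{t}\Big[F_R(-t)^2-H_R(-t)^2\Big].\tag{15}
$$

The last step shifts $t$ in the second term and drops only power corrections in $m_h^2$. Single-pole form factors reproduce the result of Ref. [3]. The link between $T$ and the form factors was already noted in Refs. [3, 9].

**Result 3.** *Let $K=N$. Then*

$$
T\le-\frac{3(1-\kappa^2)}{16\pi\cos^2\theta_W}\Big(\log\frac{M_*^2}{m_h^2}-b\Big)\tag{16}
$$

*in each of the following cases:*

- *(a) any $N$ and conserved parity, with $b=\log2+\gamma_E<1.28$;*
- *(b) $N=2$ and arbitrary $P$-odd couplings, with $b=2+\log(M_2^2/M_1^2)$.*

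**Proof of (a).** Here $F_L=F_R$ and $H_L=H_R$, so Eq. (10) gives $F_R^2-H_R^2=\Phi\,\Omega$. From $(1+y)^{-1}\ge e^{-y}$ we have $\Phi(-t)\ge e^{-t/M_*^2}$ and $\Omega(-t)\ge(1-\kappa^2)e^{-t/M_*^2}$. The claim follows from $\int_y^\infty e^{-u}\,du/u\ge-\log y-\gamma_E$. ∎

**Proof of (b).** Let $X=\mathrm{diag}(x_1,x_2)$, $A=\ell\cdot X\ell$ and $C=r\cdot Xr$. The WSRs are $\ell\cdot r=1$ and $\ell\cdot Xr=0$. So $\ell,r$ form a basis, whose dual basis is $X\ell/A,\;Xr/C$. Eq. (4) and completeness give

$$
g=\frac{X\ell}{A}+\frac{Xr}{C},\qquad \lambda=\kappa\Big(\frac{X\ell}{A}-\frac{Xr}{C}\Big),\qquad X^{-1}=\frac{\ell\ell^T}{A}+\frac{rr^T}{C}.\tag{17}
$$

The Gram matrix of the dual basis is the inverse of that of $\ell,r$. Therefore

$$
|g|^2=\frac{|\ell|^2+|r|^2-2}{|\ell|^2|r|^2-1},\qquad |\lambda|^2=\kappa^2\,\frac{|\ell|^2+|r|^2+2}{|\ell|^2|r|^2-1},
$$

and Eq. (12) becomes

$$
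\kappa^2=k_Lk_R,\qquad k_L=\frac{|\ell|^2-1}{|\ell|^2+1},\qquad k_R=\frac{|r|^2-1}{|r|^2+1}.
$$

Since $|\ell||r|>1$, at least one of $k_L,k_R$ is positive. Their product is positive, so both are, and $\kappa^2<k_L<1$.

The products $\Delta F_R$ and $\Delta H_R$ are linear in $s$, so their values and slopes at the origin fix them. Eq. (17) gives $F_R'(0)=|r|^2/C+1/A$, $H_R'(0)=\kappa(|r|^2/C-1/A)$ and $-\Delta'(0)=|\ell|^2/A+|r|^2/C$. With $\beta=(|\ell|^2+1)/A$, we find $F_R=(1-k_L\beta s)/\Delta$ and $H_R=\kappa(1-\beta s)/\Delta$. To all orders in the $P$-odd couplings, then,

$$
J=\int_{m_h^2}^\infty\frac{dt}{t}\;\frac{1-\kappa^2+2(k_L-\kappa^2)\beta t+(k_L^2-\kappa^2)\beta^2t^2}{(1+t/x_1)^2(1+t/x_2)^2}.\tag{18}
$$

We have $1/x_1\ge|\ell|^2/A=\beta(1+k_L)/2>\kappa\beta$, and also $k_L^2-\kappa^2>-\kappa^2(1-\kappa^2)$. The numerator is therefore at least $(1-\kappa^2)(1-t^2/x_1^2)$. Setting $u=t/x_2$ and $z=x_1/x_2$,

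$$
\frac{J}{1-\kappa^2}\ge\int_{m_h^2/x_2}^\infty\Big(\frac1u-\frac2{z+u}\Big)\frac{du}{(1+u)^2}\ge\log\frac{x_2}{m_h^2}-1-2I,
$$

where

$$
I=\int_0^\infty\frac{du}{(z+u)(1+u)^2}=\frac12+\int_0^\infty\frac{(1-z)\,du}{(z+u)(1+u)^3}\le\frac12+\log\frac1z .
$$

The last step replaces $(1+u)^3$ by $1+u$. Using $M_1>M_*$ completes the proof. ∎

The modulus of the numerator in Eq. (18) is at most $(1-\kappa^2)(1+\beta t)^2$. Since $\beta<1/(\kappa x_1)$, case (b) also satisfies

$$
|T|\le\frac{3(1-\kappa^2)}{16\pi\kappa^2\cos^2\theta_W}\log\frac{M_2^2}{m_h^2}.\tag{19}
$$

## 4. Phenomenology

Throughout this section $K=N$.

### 4.1 By comparing with the measured $S$ and $T$

We take the inputs of Ref. [5]: $S=-0.05\pm0.07$ and $T=0.00\pm0.06$, with correlation $0.93$ [13]. We also use $v=246$ GeV, $m_h=125$ GeV and $\cos^2\theta_W=0.77$. For a Gaussian likelihood, the 95% CL ellipse is

$$
\Big(\frac{S+0.05-1.085\,T}{0.02573}\Big)^2+\Big(\frac{T}{0.06}\Big)^2\le5.99 .
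$$

Inside it, $S<0.1214$ and $S-1.085\,T<0.0130$. The first inequality and Eq. (14) give $M_*>2.5$ TeV. In the cases covered by Result 3, the second gives

$$
\frac{4\pi v^2}{M_*^2}+c\,(1-\kappa^2)<0.0130,\qquad c\simeq0.0265\,L(M_*^2)+0.084\Big(\log\frac{M_*^2}{m_h^2}-b\Big).\tag{20}
$$

In case (b) we take $M_2\le10M_1$, so that $b<6.61$. In both cases $M_*>2.5$ TeV makes $c$ positive, and Eq. (20) then requires $M_*>7.6$ TeV. This in turn gives $c>0.75$ in case (a) and $c>0.30$ in case (b). Since $M_1>M_*$ and $M_N>\sqrt N\,M_*$, we obtain:

| Scenario | $M_*$ and $M_1$ above | $M_N$ above | $\kappa_W$ |
|---|---|---|---|
| Any $N$, any couplings | 2.5 TeV | $2.5\sqrt N$ TeV | $<1$ |
| Any $N$, parity conserved | 7.6 TeV | $7.6\sqrt N$ TeV | $(0.991,\,1)$ |
| $N=2$, any couplings, $M_2\le10M_1$ | 7.6 TeV | 10.8 TeV | $(0.978,\,1)$ |

The last two rows are sensitive to the central values of the fit, because the SM point lies close to the edge of the ellipse.

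For $N=2$ with conserved parity, $M_V^2=(1+\kappa)M_*^2$, and we recover the 10 TeV bound of Ref. [5].

For $N=2$ with general couplings, the bound on $M_*$ is optimal. Fix any masses with $M_*\ge7.7$ TeV and let $\kappa\to1$. Result 2 provides solutions, and Eqs. (14) and (19) give $(S,T)\to(4\pi v^2/M_*^2,\,0)$, which is inside the ellipse.

For example, $M_1=9$ TeV, $M_2=18$ TeV and $1-\kappa^2=10^{-3}$ give $0<S<0.0120$ and $|T|<8\times10^{-4}$, an allowed point. The 10 TeV bound thus extends to the heavier state, but it fails for the lighter one. As $\kappa\to1$, $|\ell|$ and $|r|$ grow and the two vectors align with different eigenvectors of $X$. One resonance then couples mainly to the left current and the other to the right current, as in Ref. [10]. This regime lies outside an expansion in small $P$-odd couplings.

### 4.2 By relating the bosonic LECs

In our notation, the tree-level contributions listed in Table I of Ref. [6] are, with $X=\mathrm{diag}(x_n)$,

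$$
\begin{gathered}
\mathcal F_1=-\tfrac{v^2}{4}\,\ell\cdot X^{-1}r,\qquad \mathcal F_3=-\tfrac{v^2}{4}\,(\ell+r)\cdot X^{-1}g,\qquad \mathcal F_4=\tfrac{v^2}{4}\,g\cdot X^{-1}g,\\
\mathcal F_6=-v^2\,\lambda\cdot X^{-1}\lambda,\qquad \mathcal F_9=-\tfrac{v^2}{2}\,(\ell-r)\cdot X^{-1}\lambda .
\end{gathered}
$$

Eq. (3) gives $v^2\rho'(0)=-4\mathcal F_3+2\kappa\mathcal F_9$. Differentiating $\rho=\Phi\,\Omega$ at the origin then yields, for every $N$ and arbitrary parity violation,

$$
4\mathcal F_3+4\mathcal F_4-\mathcal F_6-2\kappa_W\mathcal F_9=4(1-\kappa_W^2)\,\mathcal F_1 .\tag{21}
$$

For $N=2$, Eq. (17) gives $-4\mathcal F_1/v^2=|\ell|^2/A+|r|^2/C$ and $4\mathcal F_4/v^2=1/A+1/C$. Substituting it in the other three LECs,

$$
\mathcal F_3=\mathcal F_1-\mathcal F_4,\qquad \mathcal F_6=-4\kappa_W^2\,\mathcal F_4,\qquad \mathcal F_9=2\kappa_W(\mathcal F_1+\mathcal F_4).\tag{22}
$$

These equalities need only Eq. (4) and the tree-level WSRs. They sharpen the sign-dependent inequalities of Ref. [6], and the $P$-even values quoted in Ref. [2] satisfy them.

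Finally, Eq. (12) gives $4\mathcal F_4+|\mathcal F_6|=v^2\sum_n\gamma_n/x_n\le(1-\kappa^2)v^2/M_*^2$. The product of the two terms on the left of Eq. (20) is at most $(0.0130)^2/4$. In the last two rows of the table, the resonance contributions therefore obey

$$
4\mathcal F_4+|\mathcal F_6|<1.2\times10^{-5},
$$

far below the direct limit $|\mathcal F_4|<6\times10^{-4}$ used in Ref. [6].

We have not bounded $T$ for $N\ge3$ with parity violation, which is why the first row of the table is weaker. As in Refs. [3, 5], loops with only heavy cuts, including those of fermionic resonances, are not included.
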